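\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{rmks}[thm]{Remarks}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gl}{\operatorname{gl.dim}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\ps}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
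\title{One-relator complete algebras and Lyndon's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, over any field, a quotient of the noncommutative power series algebra in two variables by a single relation can have any global dimension $n\geq 2$. For discrete one-relator groups, and for algebras with one homogeneous relation, the dimension is at most $2$ or infinite. We also show that the Betti numbers of any finitely presented complete algebra are bounded by a constant multiple of those of a one-relator complete algebra. In particular the third cohomology of a one-relator complete algebra can be infinite dimensional. This answers negatively the ring-theoretic form of Serre's question on extending Lyndon's theorem to pro-$p$-groups. The question for pro-$p$-groups themselves remains open.
\end{abstract}
\maketitle

\section{Introduction}

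A long-standing problem on pro-$p$-groups is to describe the cohomology of a group with one defining relation. Demushkin groups, which occur in the Galois theory of local fields, are the best known groups of this kind.

In 1950 R. C. Lyndon \cite{Ly} solved the problem for discrete groups. If the relator is not a proper power, then the group has cohomological dimension at most $2$. Otherwise its cohomology in degrees at least $3$ is that of a finite cyclic group. In his Bourbaki report \cite{Se}, J.-P. Serre asked whether these results extend to pro-$p$-groups. J. Labute \cite{La} proved that the dimension is $2$ under a condition on the initial form of the relator. D. Gildenhuys \cite{Gi} then found that Lyndon's statement cannot be transferred literally: a relator such as $x^p[x^p,y^p]$ generates the same closed normal subgroup as $x^p$. The resulting question is whether a one-relator pro-$p$-group of dimension greater than $2$ can always be defined by a $p$-th power. For later work see \cite{GIK}, \cite{Ga}, where higher Massey products are used, and \cite{Mi}.

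The cohomology of a pro-$p$-group $G$ with coefficients in $\F_p$ depends only on the completed group algebra $\F_p[[G]]$. (See \cite{Br}.) If $G$ has $d$ generators and one relation, then this algebra is the quotient of the noncommutative power series algebra $\F_p\ps{x_1,\ldots,x_d}$ by one relation. A positive answer for groups would imply that $G$ has dimension at most $2$ or infinite, and that all the groups $H^n(G,\F_p)$ are finite. One can ask whether these two conclusions already follow from the shape of the algebra.

Let $k$ be a field. For a quotient $A$ of $k\ps{x_1,\ldots,x_d}$ by a proper closed ideal we set $b_n(A)=\dim_k\Ext^n_A(k,k)$. Here $\Ext$ and the global dimension $\gl A$ are taken in the category of pseudocompact modules (see Section~\ref{sec:review}). We write $(w)$ for the closed two-sided ideal generated by $w$.

\begin{question}\label{q:main}
Let $R=k\ps{x_1,\ldots,x_d}/(w)$, where $w$ has no constant or linear terms.
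\begin{enumerate}
\item Is $\gl R$ either at most $2$ or infinite?
\item Are all the numbers $b_n(R)$ finite?
\end{enumerate}
\end{question}

We have not found this form of Serre's question stated in print. The closest earlier work is that of W. Dicks \cite{Di}, who proved an analogue of Lyndon's theorem for one-relator quotients of free associative algebras. His results answer both parts positively when $w$ is homogeneous. (See also \cite{An} for graded algebras of dimension $2$.)

Our main result is that the first part fails in every possible dimension.

\begin{thm}\label{thm:main}
For every integer $n\geq 2$ there is a polynomial $w_n\in\Z\langle a,b\rangle$ such that, for every field $k$, the algebra $R_n=k\ps{a,b}/(w_n)$ satisfies
\[
\sum_{i\geq 0}b_i(R_n)\,t^i=1+2t+t^2(1+t)^{n-2}.
\]
In particular $\gl R_n=n$.
\end{thm}

The phenomenon is already visible for a short relation. In Example~\ref{ex:three} we show that
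\begin{equation}\label{eq:first}
k\ps{a,b}\big/\big(a^2b^2a^2b^2-ab^2a^2b^3a^3b^2a^2b\big)
\end{equation}
has global dimension $3$.

Our second result shows that one relation forces no bound on Betti numbers, up to a constant factor, beyond those forced by finitely many relations.

\begin{thm}\label{thm:betti}
Let $A=k\ps{y_1,\ldots,y_d}/(f_1,\ldots,f_r)$, where the $f_j$ have no constant or linear terms. Then there are an algebra $R=k\ps{a,b}/(w)$, a continuous embedding $A\to R$ and an integer $M$ such that
\[
b_n(A)\leq M^2\,b_n(R)\quad\text{for all }n\geq 0.
\]
If the $f_j$ are polynomials, then so is $w$.
\end{thm}

\begin{cor}\label{cor:infinite}
Over every field $k$ there is a polynomial $w$ such that $b_3\big(k\ps{a,b}/(w)\big)$ is infinite.
\end{cor}

\begin{rmks}
1) Theorem~\ref{thm:betti} applies to $A=\F_p[[G]]$ for every finitely presented pro-$p$-group $G$. In this case $b_n(A)=\dim H^n(G,\F_p)$.

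2) We do not settle the question of Serre and Gildenhuys for groups, because our algebras are not group algebras (see Section~\ref{sec:further}). Our results show that a positive answer cannot be deduced from the one-relator presentation of $\F_p[[G]]$ alone.
\end{rmks}

Both constructions start from the mechanism behind Gildenhuys's example: in a complete algebra, an element which equals a proper multiple of itself is zero. We choose the relation so that two words reproduce each other. The model for this is the non-terminating rewriting rule $ab\to bbaa$, well known in the theory of string rewriting. The two words then vanish, and their overlaps produce syzygies which we can prescribe. The other tools are Bergman's diamond lemma \cite{Be} and the matrix representation of a weighted automaton (see \cite{BR}).

Section~\ref{sec:review} collects the facts on complete algebras which we need. In Section~\ref{sec:first} we introduce a family of relations and treat the algebra \eqref{eq:first}. In Section~\ref{sec:raise} we show how to raise the global dimension of any one-relator algebra by one, and we deduce Theorem~\ref{thm:main}. Theorem~\ref{thm:betti} and its corollary are proved in Section~\ref{sec:matrix}. The last section returns to pro-$p$-groups.

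\section{Review of complete algebras}\label{sec:review}

Let $F=k\ps{x_1,\ldots,x_d}$, with maximal ideal $\n$. By a {\it complete algebra} we mean a quotient $A=F/I$, where $I\subset\n^2$ is a closed ideal. Its maximal ideal is denoted by $\m_A$. The {\it order} $\ord u$ of a non-zero element $u\in A$ is the largest $n$ with $u\in\m_A^n$.

All modules are pseudocompact, that is, inverse limits of finite dimensional discrete modules. They are left modules unless we say otherwise. Bases, spans and tensor products are understood in the topological sense. Thus a vector space with basis $\sB$ is $\prod_{v\in\sB}kv$, and a free module is a product of copies of $A$. We write $\Ann(u)$ for the left annihilator of $u$.

We use the following standard facts (see \cite{Br}). The $A$-modules form an abelian category with enough projectives. Every module has a minimal free resolution, and $\gl A$ is the projective dimension of $k$. The number $b_n(A)$ is the rank of the $n$-th term in the minimal resolution of $k$. We denote by $\Omega^n_A$ the $n$-th syzygy in this resolution. So $\Omega^1_A=\m_A$, and $\Omega^2_A$ is the kernel of
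\[
A^d\to\m_A,\qquad (u_i)\mapsto\sum_iu_ix_i.
\]
If $A\to R$ is a continuous homomorphism of complete algebras and $R$ is a free right $A$-module, then $R\hot_A-$ is exact and preserves minimality of resolutions.

For $f\in\n$ we define $\partial_if\in F$ by $f=\sum_i(\partial_if)x_i$.

\begin{lem}\label{lem:syzygy}
Let $A=F/(f)$ with $0\neq f\in\n^2$. Then $b_2(A)=1$ and
\[
\Omega^3_A\simeq\{u\in A\mid u\,\partial_if=0\text{ for }i=1,\ldots,d\}.
\]
\end{lem}
\begin{proof}
Let $I=(f)$. As $\n=\bigoplus_iFx_i$, we have $A^d=\n/I\n$ and $\Omega_A^2=I/I\n$. Since $I=Ff+I\n$, this module is generated by the row $(\partial_if)_i$. Some $\partial_if$ has order $\ord f-1$, so it does not lie in $I$. Hence the row is non-zero, and the map $A\to\Omega^2_A$ which it defines is a minimal cover.
\end{proof}

We need the diamond lemma in a filtered form. Consider an alphabet in which each letter has a {\it weight} and a {\it size}. Both are positive integers, extended additively to words, and only finitely many letters have any given weight. A {\it rule} $W\to t$ consists of a word $W$ and a series $t$. A word is {\it irreducible} if it contains no left side of a rule. An {\it ambiguity} is a word formed by two left sides which overlap, or one of which contains the other.

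\begin{lem}\label{lem:diamond}
Suppose that in each rule $W\to t$, all words occurring in $t$ have weight at least that of $W$ and size less than that of $W$. Suppose also that, for each $n$, the two reductions of each ambiguity can be reduced to a common value modulo words of weight greater than $n$. Then the irreducible words form a basis of the power series algebra on the alphabet modulo the closed ideal generated by the elements $W-t$.
\end{lem}
\begin{proof}
Fix $n$, truncate the rules at weight $n$, and add rules sending all words of weight greater than $n$ to $0$. Reductions terminate because sizes decrease. The new ambiguities reduce to $0$ in both ways because weights never decrease. By \cite[Theorem 1.2]{Be}, the irreducible words of weight at most $n$ form a basis of the truncated quotient. Now take the inverse limit over $n$.
\end{proof}

\section{A first example}\label{sec:first}

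In this section and the next one $F=k\ps{a,b}$. A {\it syllable} is a word $a^ib^j$ with $i,j\geq1$. Every word in $a,b$ can be written uniquely as $b^iWa^j$, where $i,j\geq 0$ and $W$ is a possibly empty product of syllables. Let $\Sigma\subset F$ be the span of all such products $W$. It is the power series algebra on the set of syllables, and
\[
F=k[[b]]\hot\Sigma\hot k[[a]]
\]
as a vector space. We give names to some syllables:
\[
q=a^2b^2,\quad \alpha=ab^2,\quad \beta=a^2b^3,\quad \gamma=a^3b^2,\quad \delta=a^2b,\quad \gamma_h=a^hb^2\ \ (h\geq3).
\]
Thus $\gamma_3=\gamma$ and
\begin{equation}\label{eq:identities}
a\alpha=q=\delta b,\qquad aq=\gamma,\qquad qb=\beta.
\end{equation}
A {\it null pair} is a product of two syllables $(a^ib^2)(a^2b^j)$ with $i,j\geq2$ and $(i,j)\neq(2,2)$. A word $b^iWa^j$ contains $aq^2$ or $q^2b$ as a subword if and only if two consecutive syllables of $W$ form a null pair.

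Fix an element $g\in\Sigma$ and set
\[
c=\alpha\beta\,g\,\gamma\delta,\qquad w=q^2-c,\qquad R=F/(w).
\]
Let $I_\Sigma$ be the closed ideal of $\Sigma$ generated by $w$ and the null pairs, and let $S=\Sigma/I_\Sigma$.

\begin{lem}\label{lem:hidden}
We have $aq^2=q^2b=0$ in $R$. Multiplication induces an isomorphism of vector spaces $k[[b]]\hot S\hot k[[a]]\simeq R$.
\end{lem}
\begin{proof}
By \eqref{eq:identities}, the following equalities hold in $R$:
\[
aq^2=ac=(q^2b)\,g\gamma\delta,\qquad q^2b=cb=\alpha\beta g\,(aq^2).
\]
So $aq^2$ and $q^2b$ lie in every power of $\m_R$, and hence they vanish.

Let $I'=k[[b]]\hot I_\Sigma\hot k[[a]]$. We have just shown that $I'\subset(w)$. Conversely, let $u,v$ be words in $a,b$. If $u$ ends with $a$ or $v$ begins with $b$, then every word occurring in $uwv$ contains $aq^2$ or $q^2b$, so $uwv\in I'$. Otherwise $u=b^iu'$ and $v=v'a^j$ with $u',v'\in\Sigma$, and again $uwv\in I'$. Therefore $I'=(w)$.
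\end{proof}

We regard $S$ as a subalgebra of $R$, and we set $R^0=k[[b]]\hot S$. Then $R=R^0\oplus Ra$, we have $Rb\subset R^0$, and right multiplication by $a$ is injective. Write $c=c'b$, where $c'=\alpha\beta g\gamma a^2$.

\begin{lem}\label{lem:J}
The module $\Omega^3_R$ is isomorphic to the left ideal
\[
J=\{x_0+x_1a\mid x_0\in R^0,\ x_1\in R,\ x_0c'=0,\ x_0q\delta+x_1\gamma\delta=0\}.
\]
\end{lem}
\begin{proof}
Since $w=(q\delta-c')b$, Lemma~\ref{lem:syzygy} gives $\Omega^3_R\simeq\Ann(q\delta-c')$. For $x\in R$ we have $xq\delta\in R^0$ and $xc'\in Ra$. Hence this annihilator is $\Ann(q\delta)\cap\Ann(c')$. It remains to note that $aq\delta=\gamma\delta$ and $ac'=(q^2b)g\gamma a^2=0$.
\end{proof}

In what follows, a statement that $b^iWa^j$ {\it ends with} certain letters means that $j=0$ and that these are the last letters of $W$, each syllable being counted as one letter.

\begin{ex}\label{ex:three}
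Let $g=1$, so that $R$ is the algebra \eqref{eq:first}. We show that $\gl R=3$.

On the alphabet of syllables take the rules which send null pairs to $0$, together with $\alpha\beta\gamma\delta\to qq$. Give each syllable size $1$. Give $q$ weight $8$, and each other syllable $a^ib^j$ weight $i+j$. The only ambiguities are overlaps of two null pairs, and they reduce to $0$ in both ways. By Lemmas~\ref{lem:diamond} and~\ref{lem:hidden}, the words $b^iWa^j$ with $W$ irreducible form a basis of $R$.

Right multiplication by $c'=\alpha\beta\gamma a^2$ sends the basis words of $R^0$ to distinct basis words. Hence $x_0=0$ in Lemma~\ref{lem:J}, and $J=\Ann(\gamma\delta)a$.

Let $v$ be a basis word. If $v$ does not end with $\alpha\beta$, then $v\gamma\delta$ is a basis word ending with $\delta$. If $v=v'\alpha\beta$ with $v'\in R^0$, then $v\gamma\delta=v'qq$. This is $0$ if $v'$ ends with some $\gamma_h$, and is a basis word otherwise. The non-zero products obtained in this way are distinct. So $\Ann(\gamma\delta)$ is spanned by the basis words ending with some $\gamma_h\alpha\beta$, and
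\[
J=R\,\gamma\alpha\beta a.
\]
Right multiplication by $\gamma\alpha\beta a$ sends all basis words to distinct basis words, so $J\simeq R$. The minimal resolution of $k$ therefore has the form
\[
0\to R\to R\to R^2\to R\to k\to0.
\]
\end{ex}

\section{Raising the global dimension}\label{sec:raise}

Let $A=k\ps{y_1,\ldots,y_d}/(f)$, where $f\neq0$ has order $m\geq2$. For $i=1,\ldots,d$ we set
\[
z_i=ab^{i+2},\qquad X_i=\alpha\beta z_i\gamma\delta,\qquad Y_i=\gamma X_i.
\]
Write $f=\sum_iy_if_i$ and $f_i=\sum_lf_{il}y_l$, and define
\[
c=\sum_iX_i\,f_i(Y_1,\ldots,Y_d),\qquad R=k\ps{a,b}/(q^2-c).
\]
Then $c\in\alpha\beta\Sigma\gamma\delta$, so Lemmas~\ref{lem:hidden} and~\ref{lem:J} apply. In $R$ we have
\[
f(Y_1,\ldots,Y_d)=\gamma c=\gamma q^2=(aq^2)q=0.
\]
Hence $y_i\mapsto Y_i$ defines a continuous homomorphism $\iota\colon A\to S\subset R$.

\begin{thm}\label{thm:raise}
The algebra $R$ is free as a right $A$-module, and
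\[
\Omega^3_R\simeq R\hot_A\big(\Omega^2_A\oplus\Omega^3_A\big).
\]
Consequently $b_{n+1}(R)=b_n(A)+b_{n+1}(A)$ for $n\geq2$, and $\gl R=\gl A+1$.
\end{thm}

We first construct a basis of $R$. Let $E$ be the free right $A$-module on $e_1,\ldots,e_d$. It is filtered by the submodules $E\m_A^n$, and orders in $E$ refer to this filtration. Define homomorphisms of right $A$-modules
\[
\pi\colon E\to\m_A,\quad e_i\mapsto y_i,\qquad\qquad\theta\colon E\to S,\quad e_i\mapsto X_i,
\]
and let $\varphi=\sum_ie_if_i\in E$. Then $\varphi$ is non-zero of order $m-1$, and
\begin{equation}\label{eq:theta}
\pi(\varphi)=0,\qquad\theta(\varphi)=q^2,\qquad\gamma\,\theta(e)=\iota(\pi(e))\quad(e\in E).
\end{equation}
Choose a basis $\sU$ of $\m_A$ and a basis $\sE\sqcup\{\varphi\}$ of $E$ which lift homogeneous bases of the associated graded spaces.

We enlarge the alphabet of syllables by {\it bracket letters} $[e]$ for $e\in\sE$, and $[u]_h$ for $u\in\sU$, $h\geq3$. We put $[\varphi]=qq$, and we extend both notations by linearity and continuity to all $e\in E$ and all $u\in\m_A$. The bracket letters stand for the elements
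\begin{equation}\label{eq:meaning}
[e]=\theta(e),\qquad [u]_h=a^{h-3}\iota(u)
\end{equation}
of $S$. Consider the following rules, in which $u,u'\in\sU$ and $h\geq3$.
\begin{enumerate}
\item Each null pair is sent to $0$.
\item $\alpha\beta z_i\gamma\delta\to[e_i]$, for $i=1,\ldots,d$.
\item $\gamma_h[e]\to[\pi(e)]_h$, for $e\in\sE$.
\item $[u]_h[u']_3\to[uu']_h$.
\item $[e][u]_3\to[eu]$, for $e\in\sE\cup\{\varphi\}$.
\end{enumerate}

\begin{prop}\label{prop:basis}
The words $b^iWa^j$, with $i,j\geq0$ and $W$ irreducible for the rules (1)--(5), form a basis of $R$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:hidden} it is enough to show that the irreducible words form a basis of $S$.

Let $S'$ be the algebra presented by the enlarged alphabet and the rules. By \eqref{eq:theta} all rules hold in $S$, so \eqref{eq:meaning} defines a homomorphism $S'\to S$. In $S'$ the equality $\gamma_h[e]=[\pi(e)]_h$ holds for all $e\in E$. Indeed, for $e=\varphi$ both sides are $0$, because $\gamma_hq$ is a null pair. Rules (2)--(5) now give successively
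\[
[e_i]=X_i,\qquad [y_i]_3=Y_i,\qquad [u]_3=u(Y),\qquad \Big[\sum_ie_iu_i\Big]=\sum_iX_iu_i(Y),
\]
where $u\in\m_A$ and $u_i\in A$ are represented by any power series. Taking $\sum_ie_iu_i=\varphi$, we obtain $q^2=c$ in $S'$. So there is a homomorphism $S\to S'$ fixing the syllables. It is surjective by the displayed formulas and the surjectivity of $\pi$. The composite $S\to S'\to S$ is the identity. Therefore $S'\simeq S$.

Next we verify the hypotheses of Lemma~\ref{lem:diamond}. Give $q$ size $1$ and every other letter size $2$. In (2)--(5) each word on the right has size $2$, while each left side has size at least $4$. Give $\alpha,\beta,\gamma,\delta,z_1,\ldots,z_d$ weight $2$, give $q$ weight $6m-1$, and give every remaining syllable $a^ib^j$ weight $i+j$. Finally set
\[
\wt[e]=10+12\ord e,\qquad\wt[u]_h=\wt\gamma_h-2+12\ord u.
\]
The first formula also holds for $[\varphi]=qq$. By the choice of the bases, and because $\pi$ raises orders, no rule decreases weights.

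The left side of (2) occurs in no ambiguity. The ambiguities are of four kinds.

\smallskip\noindent
{\bf Case 1:} Two null pairs overlap in $q$. Both reductions give $0$.

\smallskip\noindent
{\bf Case 2:} $\gamma_h[e][u]_3$ with $e\in\sE\cup\{\varphi\}$. For $e=\varphi$ this is the overlap of the null pair $\gamma_hq$ with $qq[u]_3$. Rules (1) and (3) reduce $\gamma_h[e']$ to $[\pi(e')]_h$ for every $e'\in E$. Hence the two reductions lead to $[\pi(e)u]_h$ and $[\pi(eu)]_h$, and these are equal.

\smallskip\noindent
{\bf Case 3:} $[u]_h[u']_3[u'']_3$. Both reductions lead to $[uu'u'']_h$.

\smallskip\noindent
{\bf Case 4:} $[e][u]_3[u']_3$ with $e\in\sE\cup\{\varphi\}$. Both reductions lead to $[euu']$.

\smallskip
The proposition now follows from Lemma~\ref{lem:diamond}.
\end{proof}

Let $\sB_0$ be the set of basis words which end neither with a bracket letter nor with $qq$. It contains all basis words with $j\geq1$. Let $\sB_1$ be the set of basis words with $j=0$ which do not end with any $\gamma_h$, and let $T$ be the span of $\sB_1$. Right multiplication by $\gamma$ is a bijection from the set of all basis words onto the set of those ending with some $\gamma_h$. Thus it is injective on $R$, and
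\begin{equation}\label{eq:R0}
R^0=R\gamma\oplus T.
\end{equation}

\begin{lem}\label{lem:free}
As a right $A$-module,
\[
R=\prod_{v\in\sB_0}v\,\iota(A)\times\prod_{v\in\sB_1}v\,\theta(E),
\]
and the maps $A\to v\,\iota(A)$ and $E\to v\,\theta(E)$ are isomorphisms. In other words, $R$ is free on the elements $v$ $(v\in\sB_0)$ and $vX_i$ $(v\in\sB_1,\ 1\leq i\leq d)$.
\end{lem}
\begin{proof}
For $v=b^iWa^j\in\sB_0$ and $u\in\sU$ we have $v\,\iota(u)=b^iW[u]_{j+3}$. This is a basis word, and each basis word ending with a letter $[u]_h$ is obtained exactly once. For $v\in\sB_1$ and $e\in\sE\cup\{\varphi\}$ the product $v\,\theta(e)=v[e]$ is a basis word. Each basis word ending with a letter $[e]$ or with $qq$ is obtained exactly once. Together with $\sB_0$, these words exhaust the basis.
\end{proof}

\begin{lem}\label{lem:injective}
The map $\mu\colon R^d\to R$, $(x_l)\mapsto\sum_lx_l\,\gamma\alpha\beta z_l$, is injective. So is the map $(x_l)\mapsto\mu((x_l))\gamma a^2$.
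\end{lem}
\begin{proof}
If $v$ is a basis word, then so are $v\gamma\alpha\beta z_l$ and $v\gamma\alpha\beta z_l\gamma a^2$. Each of them determines $v$ and $l$.
\end{proof}

\begin{lem}\label{lem:ann1}
Let $K=\{x\in R\mid x\,\iota(\partial_lf)=0\text{ for all }l\}$. Then $K\simeq R\hot_A\Omega^3_A$, and
\[
\{x_0\in R^0\mid x_0c'=0\}=K\gamma.
\]
\end{lem}
\begin{proof}
The first statement follows from Lemmas~\ref{lem:syzygy} and~\ref{lem:free}. Put $\varphi_l=\sum_ie_if_{il}\in E$. Then $\pi(\varphi_l)=\partial_lf$ and
\[
c'=\sum_l\theta(\varphi_l)\,\gamma\alpha\beta z_l\gamma a^2.
\]
By Lemma~\ref{lem:injective}, $x_0c'=0$ if and only if $x_0\theta(\varphi_l)=0$ for all $l$. Using \eqref{eq:R0}, write $x_0=x\gamma+\sum_{v\in\sB_1}\lambda_vv$ with $x\in R$ and $\lambda_v\in k$. By \eqref{eq:theta} the condition becomes
\[
x\,\iota(\partial_lf)+\sum_{v\in\sB_1}\lambda_v\,v\,\theta(\varphi_l)=0\qquad(l=1,\ldots,d).
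\]
Suppose that it holds, and project it to the factor $v\,\theta(E)\simeq E$ of Lemma~\ref{lem:free}. Since $\partial_lf\in\m_A^{m-1}$, we get $\lambda_v\varphi_l\in E\m_A^{m-1}$ for all $l$. But some $\varphi_l$ has order $m-2$. Hence all $\lambda_v$ vanish. So the condition holds exactly when $x_0=x\gamma$ with $x\in K$.
\end{proof}

\begin{lem}\label{lem:ann2}
We have $\Ann(\gamma\delta)\simeq R\hot_A\Omega^2_A$.
\end{lem}
\begin{proof}
Write $x\in R$ as
\[
x=x'+\sum_l(x_l\gamma+t_l)\,\alpha\beta z_l,\qquad x_l\in R,\quad t_l\in T,
\]
where $x'$ lies in the span of the basis words which do not end with any $\alpha\beta z_l$. Then
\[
x\gamma\delta=x'\gamma\delta+\sum_lx_lY_l+\sum_lt_lX_l.
\]
Multiplication by $\gamma\delta$ sends the basis words occurring in $x'$ to distinct basis words ending with $\delta$, and these belong to $\sB_0$. Thus the first and third terms are $k$-linear combinations of disjoint parts of the $A$-basis in Lemma~\ref{lem:free}. All coordinates of the second term in that basis lie in $\m_A$. Hence $x\gamma\delta=0$ if and only if $x'=0$, all $t_l=0$, and $\sum_lx_lY_l=0$.

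Therefore $\Ann(\gamma\delta)$ is the image under $\mu$ of the kernel of $R^d\to R$, $(x_l)\mapsto\sum_lx_lY_l$. This kernel is $R\hot_A\Omega_A^2$, because $R$ is a free right $A$-module.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:raise}]
Freeness was proved in Lemma~\ref{lem:free}. Since $\gamma q=0$, every $x_0\in K\gamma$ satisfies $x_0q\delta=0$. So Lemmas~\ref{lem:J} and~\ref{lem:ann1} give
\[
J=K\gamma\oplus\Ann(\gamma\delta)\,a.
\]
Right multiplications by $\gamma$ and by $a$ are injective. Hence Lemmas~\ref{lem:ann1} and~\ref{lem:ann2} yield the formula for $\Omega^3_R$. The formula for Betti numbers follows because $R\hot_A-$ preserves minimal resolutions. As $\gl A\geq2$, it implies that $\gl R=\gl A+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w_2=ab$. The algebra $R_2$ has the basis $b^ia^j$, and right multiplication by $a$ is injective on it. So $\Omega^3_{R_2}=0$ by Lemma~\ref{lem:syzygy}, and the theorem holds for $n=2$.

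Let $w_{n+1}=q^2-c$ be obtained by the above construction from $f=w_n(y_1,y_2)$. It is a polynomial with integer coefficients which does not depend on $k$, and its initial form is $q^2$. By Theorem~\ref{thm:raise},
\[
\sum_{i\geq0}b_{i+2}(R_{n+1})\,t^i=(1+t)\sum_{i\geq0}b_{i+2}(R_n)\,t^i.
\]
The result follows by induction.
\end{proof}

\section{Matrix representations and Betti numbers}\label{sec:matrix}

Let $A=k\ps{y_1,\ldots,y_d}/(f_1,\ldots,f_r)$ be as in Theorem~\ref{thm:betti}. We allow $f_j=0$, so we may assume that $r\geq1$. Put $N=2r$ and
\[
U=a^{N-1}ba^{3N},\qquad V=a^{2N}ba^{N-1}ba^N,\qquad Q=Vb^{d+2}U,\qquad Z_i=b^{d+2}Ub^{i+1}V.
\]
Let $g_j\in k\ps{a,b}$ be obtained from $f_j$ by replacing each word $y_{i_1}y_{i_2}\cdots y_{i_n}$ with
\[
b^{i_1+1}Qb^{i_2+1}Q\cdots Qb^{i_n+1}.
\]
Then $f_j(Z_1,\ldots,Z_d)=b^{d+2}Ug_jV$. In this section we set
\[
\ell=a^Nba^N,\qquad c_j=a^{r+j-1}ba^{3N}g_ja^{2N}ba^{r-j},\qquad w=\ell-\sum_{j=1}^rc_j,\qquad R=k\ps{a,b}/(w).
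\]

\begin{lem}\label{lem:separate}
In $R$ we have $a^r\ell=\ell a^N=0$, and $Ug_jV=0$ for all $j$. Hence $y_i\mapsto Z_i$ defines a continuous homomorphism $\iota\colon A\to R$.
\end{lem}
\begin{proof}
The relation gives
\[
\begin{aligned}
a^r\ell&=\sum_ja^{j-1}\,(\ell a^N)\,a^Ng_ja^{2N}ba^{r-j},\\
\ell a^N&=\sum_ja^{r+j-1}ba^{3N}g_ja^r\,(a^r\ell)\,a^{r-j}.
\end{aligned}
\]
If both elements lie in $\m_R^n$, then both lie in $\m_R^{n+1}$. So both are zero.

Now fix $j$. Multiply the equality $\ell=\sum_ic_i$ by $a^{r-j}$ on the left and by $a^{r+j-1}ba^N$ on the right. The left side becomes $a^{N+r-j}ba^{j-1}(a^r\ell)=0$. The $i$-th term on the right becomes
\[
a^{N-1+i-j}\,b\,a^{3N}g_i\,a^{2N}\,b\,a^{N-1+j-i}\,b\,a^N.
\]
For $i>j$ the part before $g_i$ contains $\ell a^N$. For $i<j$ the part after $g_i$ contains $a^r\ell$. The remaining term, with $i=j$, is $Ug_jV$.
\end{proof}

Next we construct a representation of $R$ over $A$ which is triangular modulo $\m_A$. We denote matrix units by $E_{uv}$.

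\begin{prop}\label{prop:rho}
There are a continuous homomorphism $\rho\colon R\to{\rm Mat}_M(A)$, for some $M$, and an index $s$ such that $\rho(\iota(u))=uE_{ss}$ for all $u\in\m_A$.
\end{prop}
\begin{proof}
Let $L$ be the length of $Q$ as a word in $a,b$. We form a directed graph on the $M=L+d+1$ vertices $0,1,\ldots,L,t_1,\ldots,t_d$. Each edge has a label in $\{a,b\}$ and a coefficient in $A$.
\begin{itemize}
\item The path $0\to1\to\cdots\to L$ spells $Q$, and its edges have coefficient $1$.
\item The edges $L\to t_1\to\cdots\to t_d$ have label $b$ and coefficient $1$.
\item For each $i$, the edge $t_i\to0$ has label $b$ and coefficient $y_i$.
\end{itemize}
Let $\rho(a)$ and $\rho(b)$ be the matrices of coefficients of the edges labelled $a$ and $b$, respectively. The $(u,v)$-entry of the image of a word is then the sum, over all paths from $u$ to $v$ which spell it, of the ordered products of coefficients. Modulo $\m_A$ both matrices are strictly upper triangular. Hence $\rho$ extends to a continuous homomorphism on $k\ps{a,b}$.

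Every path spells a subword of some word $Qb^{i_1+1}Q\cdots Qb^{i_n+1}Q$. In such a word an isolated $b$ lies between two maximal runs of $a$'s, with lengths $(2N,N-1)$, $(N-1,N)$ or $(N-1,3N)$. Thus no path spells $\ell$, and $\rho(\ell)=0$.

Exactly one path spells $a^{3N}$, namely the one from $L-3N$ to $L$. Exactly one path starting at $L$ spells $b^{i+1}a$. It uses the edge $t_i\to0$ and ends at $1$. It follows that
\[
\rho(a^{3N}g_ja)=f_j(y_1,\ldots,y_d)\,E_{L-3N,1}=0.
\]
Hence $\rho(c_j)=0$ for all $j$, and $\rho$ factors through $R$.

Finally, let $s$ be the length of $V$. Exactly one path spells $b^{d+2}$, and it starts at the vertex $s$. Therefore exactly one path spells $Z_i$. It returns to $s$ and has coefficient $y_i$. So $\rho(Z_i)=y_iE_{ss}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
By Proposition~\ref{prop:rho} the map $\iota$ is injective. For an $A$-module $P$, the space of columns $P^M$ is an $R$-module through $\rho$. The functor $P\mapsto P^M$ is exact, and so is restriction along $\iota$. After restriction, the $s$-th coordinate of $P^M$ is a natural direct summand isomorphic to $P$. Applying these functors to Yoneda extensions, we obtain linear maps
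\[
\Ext^n_A(k,k)\to\Ext^n_R(k^M,k^M)\to\Ext^n_A(k^M,k^M)\to\Ext^n_A(k,k)
\]
whose composite is the identity. The $R$-module $k^M$ has a composition series with $M$ factors, all isomorphic to $k$. The long exact sequences in both variables give
\[
b_n(A)\leq\dim_k\Ext^n_R(k^M,k^M)\leq M^2\,b_n(R).
\]
The last assertion of the theorem is clear from the formula for $w$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:infinite}]
By Theorem~\ref{thm:betti}, it suffices to show that $b_3(A)$ is infinite for
\[
A=k\ps{x,y,z}/(xy,\ yx,\ xz-zx).
\]
Every word containing both $x$ and $y$ vanishes in $A$. By considering the quotients $k\ps{y,z}$ and $k[[x,z]]$, we see that the words in $y,z$ and the words $x^iz^j$ with $i\geq1$ together form a basis. Hence $Ay$ is a direct summand of $\m_A$, we have $\Ann(y)=Ax$, and $\Ann(x)$ is spanned by the words in $y,z$ which contain $y$. Therefore $\Ann(x)$ is a direct summand of $\Omega^3_A$. The words $yz^j$, $j\geq0$, are linearly independent in $\Ann(x)/\m_A\Ann(x)$, so $b_3(A)$ is infinite.
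\end{proof}

\section{Further directions}\label{sec:further}

Let $k=\F_p$. If $R$ is the completed group algebra of a pro-$p$-group, then its associated graded algebra is a restricted enveloping algebra, by the theorem of Jennings and Quillen \cite{Qu}. Its relations of lowest degree are then restricted Lie elements, and their images in the commutative polynomial ring are additive polynomials. For the algebras of Sections~\ref{sec:first}--\ref{sec:matrix} these images are $a^4b^4$ and $a^{2N}b$. Hence none of them is a group algebra.

Both constructions also depend on zero divisors, such as $a$ and $q^2$ in Lemma~\ref{lem:hidden}. By Lemma~\ref{lem:syzygy} this is unavoidable: a one-relator complete algebra without zero divisors has global dimension $2$.

The following weak form of the question of Serre and Gildenhuys is the counterpart of Question~\ref{q:main}.

\begin{question}
Let $G$ be a finitely generated pro-$p$-group with $\dim H^2(G,\F_p)=1$. Is $H^3(G,\F_p)$ finite? If $G$ has finite cohomological dimension, is this dimension equal to $2$?
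\end{question}

By Theorem~\ref{thm:main} and Corollary~\ref{cor:infinite}, a positive answer to either part has to use a property of $\F_p[[G]]$, such as its coproduct, which general one-relator complete algebras do not have.

\end{document}
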